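\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Os}{\mathcal{O}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\im}{Im}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Kaehler submanifolds of hyperbolic space and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the local structure of the isometric immersions of Kaehler
manifolds $M^{2n}$ into $\Hy^{2n+p}$ for $p\leq n-1$, with no further
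assumption. Apart from products of a hyperbolic plane and two-spheres,
each of them extends, locally on an open dense subset, to an isometric
immersion of the cusp $\R\times_{e^{-t}}M$ into the same space. For
$p\leq 3$ we deduce that the submanifold is a real Kaehler submanifold of a
horosphere followed by an isometric immersion between hyperbolic spaces.
Complete real analytic examples show that this last conclusion fails for
every $4\leq p\leq n-1$.
\end{abstract}

Kaehler manifolds seldom occur as submanifolds of low codimension of a round
sphere. Florit, Hui and Zheng \cite{FHZ} showed that an isometric immersion
$M^{2n}\to\Sf^{2n+p}$ with $p\leq n-1$ exists only for $p=n-1$, and then
parametrizes part of a product of two-spheres. This product has an analogue
in the hyperbolic space $\Hy^N\subset\Les^{N+1}$ of curvature $-1$.

\begin{example}\label{prod}
{\em For curvatures $c_1<0<c_2,\dots,c_n$ with $\sum_a1/c_a=-1$, we have
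$$
\Hy^2_{c_1}\times\Sf^2_{c_2}\times\cdots\times\Sf^2_{c_n}\subset\Hy^{3n-1}
\subset\Les^3\times\R^3\times\cdots\times\R^3.
$$}
\end{example}

Many other examples arise by placing in a horosphere a \emph{real Kaehler
submanifold}, that is, a Kaehler manifold isometrically immersed in Euclidean
space. By a theorem of Ryan \cite{Ry}, these two constructions give all
hypersurfaces with $n\geq2$. For $p=2$ and $n\geq 4$, Dajczer and Vlachos
\cite{DV} proved that a Kaehler submanifold without flat points lies locally
in a horosphere. Chion and Dajczer \cite{CD} made this result global and
extended it to $n=3$, where Example \ref{prod} also appears. They
characterized that example in every dimension by a curvature condition, and
stated the local classification for $2\leq p\leq n-1$ as an open problem.

In this paper we treat that whole range. Manifolds are connected, maps are
smooth, and $n\geq 2$. The \emph{cusp} over $M$ is the warped product
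$\R\times_{e^{-t}}M$, with metric $dt^2+e^{-2t}\<\,,\,\>_M$. The cusp over
$\R^m$ is $\Hy^{m+1}$, and its slices are horospheres. Any isometric immersion
of a cusp restricts to one of $M$ on the slice $t=0$. Our main result is a
converse.

\begin{theorem}\label{main}
Let $f\colon M^{2n}\to\Hy^{2n+p}$, $p\leq n-1$, be an isometric immersion of
a Kaehler manifold. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $p=n-1$ and $f(M)$ is an open subset of a submanifold in Example
\ref{prod}.
\item[(ii)] Each point of an open dense subset of $M^{2n}$ has a neighborhood
$U$ for which there is an isometric immersion
$$
F\colon(-\varepsilon,\varepsilon)\times_{e^{-t}}U\to\Hy^{2n+p}
\quad\mbox{with}\quad F(0,\cdot)=f|_U.
$$
\end{itemize}
\end{theorem}

The bound on $p$ is sharp, as shown by
$\Sf^2\times\cdots\times\Sf^2\subset\Sf^{3n-1}\subset\Hy^{3n}$.
The model for the statement is the composition theorem of Dajczer and Tojeiro
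\cite{DT} for submanifolds of constant curvature. Already for round spheres in
Euclidean space such a conclusion can fail at exceptional points; see the
discussion of Henke's example in \cite{DT}.

Theorem \ref{main} is a structure theorem and not a list. The immersions $F$
include the cusps over all real Kaehler submanifolds of codimension $p-1$,
which are not classified in general. It is natural to ask whether real Kaehler
submanifolds account for all of case (ii). We say that $f$ is a
\emph{composition} if $f=\Phi\circ i\circ g$, where
$g\colon M^{2n}\to\R^{2n+q}$, $0\leq q\leq p-1$, is a real Kaehler
submanifold, $i\colon\R^{2n+q}\to\Hy^{2n+q+1}$ is a horosphere, and $\Phi$ is
an isometric immersion of an open subset of $\Hy^{2n+q+1}$ into $\Hy^{2n+p}$.

\begin{theorem}\label{comp}
Let $f\colon M^{2n}\to\Hy^{2n+p}$, $p\leq n-1$, be an isometric immersion of
a Kaehler manifold that is not part of Example \ref{prod}. Then $f$ is a
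composition, locally on an open dense subset, in each of the following cases:
\begin{itemize}
\item[(i)] $p\leq 3$.
\item[(ii)] Every tangent space contains a complex subspace of complex
dimension $p-2$ on which the holomorphic sectional curvature is positive.
\end{itemize}
If (ii) holds with $p-1$ in place of $p-2$, then $f(M)$ lies in a horosphere.
\end{theorem}

Thus three cases occur locally for $p=3$. The submanifold has codimension two
in a horosphere, or it is flat, or it comes from a real Kaehler hypersurface
of $\R^{2n+1}$ through an immersion $\Phi$ of codimension one. Those
hypersurfaces were parametrized by Dajczer and Gromoll \cite{DG}.

Neither (i) nor (ii) in Theorem \ref{comp} can be weakened by one unit.

\begin{example}\label{counter}
{\em Let $4\leq p\leq n-1$ and $M^{2n}=(\Sf^2)^{p-3}\times\C^{n-p+3}$, with
unit spheres. Write its points as $(x,y)$ with $x\in\Sf^2\subset\R^3$ and
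$y\in(\Sf^2)^{p-4}\times\C^{n-p+3}\subset\R^{2n+p-6}$. Then
$$
f(x,y)=(\sigma,\;x\cos\sigma,\;x\sin\sigma,\;y)\in\Les^{2n+p+1},
\qquad\sigma=\sqrt{2+|y|^2},
$$
is a complete real analytic isometric immersion into $\Hy^{2n+p}$. We will
show that on no open subset does it factor through an isometric immersion of
a flat manifold into $\Hy^{2n+p}$. In particular, it is nowhere a composition.}
\end{example}

Finally, recall that the \emph{weak maximum principle for the Hessian} holds
on $M$ if for every $\varphi\in C^2(M)$ bounded above there are points $x_j$
with $\varphi(x_j)\to\sup\varphi$ and $\hess\varphi(x_j)\leq(1/j)\<\,,\,\>$.
The following consequence of our arguments was proved in \cite{DV} for
$p\leq n-2$, and in \cite{CD} for $p=n-1$ when $M$ is complete with sectional
curvature bounded below.

\begin{corollary}\label{unb}
If the weak maximum principle for the Hessian holds on a Kaehler manifold
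$M^{2n}$, then every isometric immersion $M^{2n}\to\Hy^{2n+p}$ with
$p\leq n-1$ is unbounded.
\end{corollary}

\section{The proofs}

We first find a light-like normal field $\ell$ with vanishing shape operator.
The cusp is then obtained by moving $f$ with velocity $\ell$. We construct
this motion as a formal power series, and then realize it by an ordinary
differential equation.

Throughout, $p\leq n-1$ and $f$ is regarded as a map into
$\Les=\Les^{2n+p+1}$. Its second fundamental form $\a$ takes values in the
Lorentzian normal bundle $N$ of rank $p+1$, and $\<\a(X,Y),f\>=-\<X,Y\>$.
We extend $\a$ and all inner products complex bilinearly, and let $\T$ be the
space of vectors of type $(1,0)$ at a point $x$. Since $R(X,Y)=0$ for
$X,Y\in\T$, the Gauss equation gives
\begin{equation}\label{gauss}
\<\a(X,A),\a(Y,B)\>=\<\a(X,B),\a(Y,A)\>
\end{equation}
for $X,Y\in\T$ and $A,B\in T_xM\otimes\C$. Hence $H(X,Y)=\a(X,\bar Y)$ is a
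Hermitian form on $\T$ with values in $N_x\otimes\C$ that is \emph{flat}:
$$
\<H(X,Y),H(Z,W)\>=\<H(X,W),H(Z,Y)\>.
$$
We write $B_X=H(X,\cdot)$.

The first two lemmas use Moore's theory of flat bilinear forms \cite{Mo} and
build on \cite{FHZ}, \cite{DV} and \cite{CD}. A Riemannian version of the
diagonalization is in \cite{FHZ}, and a Lorentzian one under an additional
hypothesis is in \cite{CD}. The conclusions in part (b) of Lemma \ref{point}
are essentially in \cite{CD} when the span of $H$ is degenerate. What we need
is the dichotomy with no extra hypothesis, so we give full proofs.

\begin{lemma}\label{diag}
Let $W$ be a real vector space with a nondegenerate inner product, and let $H$
be a flat Hermitian form on a complex vector space $E$ with values in
$W\otimes\C$. Assume that $h=\<H,w\>$ is positive definite for some $w\in W$,
and that $B_X\colon E\to W\otimes\C$ is bijective for some $X$. Then
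\begin{equation}\label{hdiag}
H(Y,Z)=\sum_a\lambda_a(Y)\overline{\lambda_a(Z)}\,\xi_a,
\end{equation}
where $\{\lambda_a\}$ is a basis of $E^*$ and $\{\xi_a\}$ is an orthogonal
basis of $W$.
\end{lemma}

\proof By flatness, the complex linear maps $T_Z=B_ZB_X^{-1}$ satisfy
$$
\<T_Z\eta,T_{Z'}\eta'\>=\<T_Z\eta',T_{Z'}\eta\>.
$$
Taking $Z'=X$ shows that they are symmetric, and then the same identity shows
that they commute. Let $B_XY$ be a common eigenvector, with $h(Y,Y)=1$. All
the vectors $H(Z,Y)$ lie on one line. Thus $H(Z,Y)=h(Z,Y)\xi$, where
$\xi=H(Y,Y)\in W$.

Set $E_1=\ker h(\cdot,Y)$. Flatness gives $H(E_1,E_1)\perp\xi$. Since the
values of $H$ span $W\otimes\C$, it follows that $\<\xi,\xi\>\neq0$. The form
$H|_{E_1\times E_1}$, with values in $\xi^\perp\otimes\C$, satisfies the
hypotheses for the projections of $X$ and $w$. We conclude by induction.\qed

Suppose that a real symmetric form $\a$ with values in $W$ satisfies
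\eqref{gauss}, and that $\a(Y,\bar Z)$ is given by \eqref{hdiag} for linearly
independent $\lambda_a\in\T^*$. Choose $e_a\in\T$ with
$\lambda_b(e_a)=\delta_{ab}$. For $Y,Z\in\T$ we have
$$
\<\a(Y,Z),\xi_a\>=\<\a(Y,\bar e_a),\a(e_a,Z)\>=\lambda_a(Y)\<\xi_a,\a(e_a,Z)\>.
$$
By symmetry, there are $s_a\in\C$ such that
\begin{equation}\label{sdiag}
\a(Y,Z)=\sum_as_a\lambda_a(Y)\lambda_a(Z)\,\xi_a.
\end{equation}

\begin{lemma}\label{point}
At each $x\in M^{2n}$ one of the following holds:
\begin{itemize}
\item[(a)] $p=n-1$ and $H$ has the form \eqref{hdiag} with $W=N_x$.
\item[(b)] There is a unique $\ell\in N_x$ with $\<\ell,\ell\>=0$,
$\<\ell,f\>=-1$ and $\<\a,\ell\>=0$.
\end{itemize}
In case (b), the form $\a'=\a-\<\,,\,\>\ell$ takes values in the positive
definite space $N'=N_x\cap\{f,\ell\}^\perp$ of dimension $p-1$, and
$$
D=\{Y\in\T:\a'(Z,\bar Y)=0\mbox{ for all }Z\in\T\}
$$
satisfies $\dim_\C D\geq n-p+1\geq2$. If $\dim_\C D=n-p+1$, then for some
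$X\in\T$ the map $Y\mapsto\a'(X,\bar Y)$ is a bijection from $\T/D$ onto
$N'\otimes\C$.
\end{lemma}

\proof Let $\rho$ be the maximal rank of the maps $B_X$, and call $X$ regular
if $B_X$ has rank $\rho$. The regular vectors are dense. If $\rho=n$, then
$p+1=n$ and Lemma \ref{diag} with $w=-f$ gives (a).

Assume $\rho<n$. Take a regular $X$ and $Y\in\ker B_X$ with $\<Y,\bar Y\>=1$.
For small real $t\neq0$, the image of $B_{X+tZ}$ has dimension $\rho$ and
contains $H(Z,Y)$. Letting $t\to0$ gives $H(Z,Y)\in\im B_X$. By flatness,
$H(Z,Y)$ is also orthogonal to $\im B_X$. Therefore the real vector
$\ell=H(Y,Y)$ is light-like, satisfies $\<\ell,f\>=-1$, and is orthogonal to
$\im B_X$ and to every $H(Z,Y)$. Since $\ell^\perp$ is positive semidefinite
with radical $\R\ell$, we obtain
\begin{equation}\label{pos}
\<H(Z,Z),\ell\>=\<H(Z,Y),\overline{H(Z,Y)}\>\geq0,
\end{equation}
with equality only if $H(Z,Y)\in\C\ell$.

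If $\ell_1=H(Y_1,Y_1)$ comes from another choice of $X$ and $Y$, then
$\<\ell_1,\ell\>\geq0$ by \eqref{pos}. But two distinct light-like vectors
having inner product $-1$ with $f$ have negative inner product. Hence
$\ell_1=\ell$. Thus $\ell\perp\im B_X$ for every regular $X$, and so
$\<H,\ell\>=0$. In particular, $\rho\leq p$.

Now \eqref{pos} gives $H(Z,Y)=\<Z,\bar Y\>\ell$. Therefore $\ker B_X\subset D$
for every regular $X$. We may choose a regular $X$ with $\<X,\bar Y\>\neq0$
for some $Y\in D$. Then $\ker B_X\neq D$, and
$$
\dim D\geq n-\rho+1\geq n-p+1.
$$
If equality holds, then $\im B_X=(N_x\cap\ell^\perp)\otimes\C$, which gives
the last assertion.

Finally, let $Y\in D$ with $\<Y,\bar Y\>=1$, and let $Z\in\T$ with
$\<Z,\bar Y\>=0$. By \eqref{gauss}, for any $A$ we have
$$
\<\a(Z,A),\ell\>=\<\a(Z,A),\a(Y,\bar Y)\>=\<\a(Z,\bar Y),\a(Y,A)\>=0.
$$
As $\dim D\geq 2$, such vectors $Z$ span $\T$. Hence $\<\a,\ell\>=0$. Any
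other vector as in (b) is orthogonal to $\a(Y,\bar Y)=\ell$, and so equals
$\ell$.\qed

We use the main theorem of \cite{CD}: \emph{if $p\leq n-1$ and some tangent
space contains a complex subspace of complex dimension at least $p$ on which
the holomorphic sectional curvature is positive, then $p=n-1$ and $f(M)$ is
an open subset of a submanifold in Example \ref{prod}.}

Suppose that (a) holds at some point. Pairing \eqref{sdiag} with $f$ gives
$s_a=0$, because $\<\xi_a,f\>=-\<e_a,\bar e_a\>\neq0$. By the Gauss equation,
the holomorphic sectional curvature in the direction of a unit $Z\in\T$ is
$\sum_a|\lambda_a(Z)|^4\<\xi_a,\xi_a\>$. Exactly one of the $\xi_a$ is
time-like, so this curvature is positive on a subspace of dimension $n-1=p$.
Thus $f(M)$ is part of Example \ref{prod}.

\medskip

Until the end of the proof of Theorem \ref{comp}, \emph{we assume that (b)
holds at every point.} The vector $\ell$ spans the radical of $\spa\a$, so it
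is smooth wherever $\spa\a$ has locally constant dimension. Let $M_0$ be an
open dense subset on which $\ell$ is smooth, and on which $\dim D$ and the
rank $k$ of $d\ell$ are locally constant. By (b), $d\ell$ takes values in $N'$.
Hence $k\leq p-1$.

On a small open set $U\subset M_0$ we write $\ell=\ell(u)$, where
$u\colon U\to\Omega\subset\R^k$ is a submersion onto an open set and
$\ell\colon\Omega\to\Les$ is now a space-like immersion. Let $\Os$ be the
finite set of its first and second partial derivatives $\ell_i,\ell_{ij}$.
Since $\ell_i\in N'$, we have $\<f,\ell_i\>=0$ and $\<df,\ell_i\>=0$. It
follows that
\begin{equation}\label{osc}
\<f,\zeta(u)\>=0\quad\mbox{for all }\zeta\in\Os.
\end{equation}

Let $\omega=\<J\cdot,\cdot\>$. For a vector valued map $\Psi$ on $U$, the
two-form
$$
\theta(\Psi)=-\tfrac12\,d(d\Psi\circ J)
$$
is closed and $J$-invariant. We have
$$
(\theta(f)-\omega\ell)(X,Y)=\tfrac12\big(\a'(JX,Y)-\a'(X,JY)\big),
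$$
and the kernel of this form is $D_\R=\{Y\in TM:Y-iJY\in D\}$. After shrinking
$U$, fix two sections of $D_\R$ that are everywhere linearly independent over
$\C$.

Consider formal power series $\Psi,u,Y_1,Y_2$ in a variable $\tau$. Their
coefficients are, respectively, maps $U\to\Les$, maps $U\to\R^k$ and vector
fields on $U$. Their constant terms are $f$, the above submersion and the two
chosen sections. We abbreviate $\ell=\ell(u)$ and $\zeta=\zeta(u)$, defined by
Taylor expansion, and let $d$ act along $U$. Set
$$
\beta=\theta(\Psi)-\omega\ell,\qquad V=\frac{J[Y_1,JY_1]}{2|Y_1|^2}.
$$

\begin{lemma}\label{levi}
Let $\equiv$ denote congruence modulo $\tau^m$, $m\geq1$. Assume that
\begin{equation}\label{hyp}
\iota_{Y_1}\beta\equiv\iota_{Y_2}\beta\equiv0\quad\mbox{and}\quad
\<\Psi,\zeta\>\equiv0\;\mbox{ for all }\zeta\in\Os.
\end{equation}
Then $d\ell(Y_a)\equiv0$ for $a=1,2$, and
\begin{equation}\label{dl}
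d\ell\equiv-2\iota_{JV}\beta,
\end{equation}
\begin{equation}\label{unit}
\<\ell,\zeta\>\equiv\<d\Psi(V),\zeta\>\equiv-\<\Psi,d\zeta(V)\>
\;\mbox{ for all }\zeta\in\Os.
\end{equation}
\end{lemma}

\proof We compute modulo $\tau^m$. The only divisions are by functions and
matrices that are invertible at $\tau=0$. Since $\beta$ is $J$-invariant, its
kernel contains $Y_1,JY_1,Y_2,JY_2$. Therefore $d\beta=-\omega\wedge d\ell$
vanishes on any three of these fields. In dimension four, exterior
multiplication by a symplectic form is an isomorphism from one-forms to
three-forms. Hence $d\ell$, and so also $du$, vanishes on the four fields.

Set $Y=Y_1$. For any vector field $X$,
$$
-|Y|^2d\ell(X)\equiv d\beta(Y,JY,X)\equiv-\beta([Y,JY],X).
$$
This is \eqref{dl}, because $[Y,JY]=-2|Y|^2JV$. Next, the definition of
$\theta$ gives
$$
2|Y|^2\ell\equiv2\theta(\Psi)(Y,JY)=Y(Y\Psi)+JY(JY\Psi)+2|Y|^2d\Psi(V).
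$$
Since $\<\Psi,\zeta\>\equiv0$ and $\zeta$ is constant along $Y$ and $JY$, the
first two terms on the right are orthogonal to $\zeta$. This proves the first
congruence in \eqref{unit}. The second follows by differentiating
$\<\Psi,\zeta\>\equiv0$.\qed

By \eqref{osc}, the hypothesis \eqref{hyp} always holds for $m=1$. Thus
\eqref{dl} and \eqref{unit} are equalities for $f$ itself, with $V$ replaced
by its constant term.

\begin{lemma}\label{formal}
The series can be chosen so that $\partial_\tau\Psi=\ell$ and
$\<\Psi,\zeta\>=0$ for all $\zeta\in\Os$.
\end{lemma}

\proof Determine the coefficients recursively from the system
$$
\partial_\tau\Psi=\ell,\qquad\partial_\tau u=du(V),\qquad
\partial_\tau Y_a=[V,Y_a]+2\omega(V,Y_a)JV.
$$
We prove \eqref{hyp} for all $m$ by induction. Assume that it holds modulo
$\tau^m$. From \eqref{dl} we have $d\ell\circ J\equiv-2\iota_V\beta$, and hence
$\theta(\ell)\equiv d\iota_V\beta$. Cartan's formula and
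$d\beta=-\omega\wedge d\ell$ give
$$
\partial_\tau\beta=\theta(\ell)-\omega\,d\ell(V)
\equiv\mathcal{L}_V\beta+\iota_V\omega\wedge d\ell.
$$
Using \eqref{dl} and $d\ell(Y_a)\equiv0$, we obtain
$$
\partial_\tau(\iota_{Y_a}\beta)\equiv\mathcal{L}_V(\iota_{Y_a}\beta)
+\omega(V,Y_a)(2\iota_{JV}\beta+d\ell)-d\ell(Y_a)\,\iota_V\omega\equiv0.
$$
Moreover, by \eqref{unit},
$$
\partial_\tau\<\Psi,\zeta\>=\<\ell,\zeta\>+\<\Psi,d\zeta(V)\>\equiv0.
$$
Therefore \eqref{hyp} holds modulo $\tau^{m+1}$.\qed

The next lemma replaces analyticity in the passage from formal to actual
solutions. Let $\mathcal{P}$ be the ring of functions of
$(y,u)\in\Les\times\Omega$ that are polynomials in $y$ with coefficients in
$C^\infty(\Omega)$.

\begin{lemma}\label{noether}
Let $\varphi\in\mathcal{P}$, and let $\mathcal{X}$ be a vector field on
$\Les\times\Omega$ with components in $\mathcal{P}$. There is a nonempty open
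set $\Omega'\subset\Omega$ with the following property. If $\varphi$ vanishes
to infinite order at one point along an integral curve of $\mathcal{X}$ in
$\Les\times\Omega'$, then it vanishes on the whole curve.
\end{lemma}

\proof Set $\varphi_j=\mathcal{X}^j\varphi\in\mathcal{P}$. For integers
$m,d\geq0$, consider the family of polynomials $y^I\varphi_j(y,u)$ with
$j\leq m$ and $|I|\leq d$, and the family obtained by adding
$\varphi_{m+1}(y,u)$. The rank over $\R$ of each family is a locally constant
function of $u$ on an open dense set. By Baire's theorem, there is
$u_0\in\Omega$ at which all these countably many ranks are locally constant.

By the Hilbert basis theorem, for some $m$ the polynomial
$\varphi_{m+1}(\cdot,u_0)$ lies in the ideal generated by the preceding ones.
So for some $d$ the two ranks agree at $u_0$, and hence near $u_0$. Thus on a
neighborhood $\Omega'$ of $u_0$ we have
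$\varphi_{m+1}=\sum_{j\leq m}h_j\varphi_j$ with $h_j$ smooth on
$\Les\times\Omega'$. Along an integral curve, this is a linear homogeneous
differential equation for $\varphi$.\qed

\noindent\emph{Proof of Theorem \ref{main}:}
We have seen that (i) holds if case (a) of Lemma \ref{point} occurs at some
point, so assume (b) everywhere. The set of points near which $F$ exists is
open. Hence it suffices to find one such point in each small open set
$U\subset M_0$.

We claim that on $U_1\times(-\varepsilon,\varepsilon)$, for some nonempty open
$U_1\subset U$, there are smooth maps $\Psi$ and $u$ that extend $f$ and $u$
from $\tau=0$ and satisfy
\begin{equation}\label{flow}
\partial_\tau\Psi=\ell(u),\qquad\<\Psi,\zeta(u)\>=0\;\mbox{ for all }\zeta\in\Os.
\end{equation}
If $k=0$, take $\Psi=f+\tau\ell$. Otherwise fix $x_0\in U$, let
$v=du(V)(x_0)\in\R^k$ be evaluated at $\tau=0$, and set
$$
\eta_a(u)=\sum_iv^i\ell_{ia}(u),\qquad
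G_{aj}(y,u)=\<y,\partial_j\eta_a(u)\>,\qquad1\leq a,j\leq k.
$$
By \eqref{unit}, at $(f(x_0),u(x_0))$ we have
$G_{aj}=-\<\ell,\ell_{aj}\>=\<\ell_a,\ell_j\>$, and this matrix is positive
definite. Shrink $U$, and with it $\Omega=u(U)$, so that $\det G(f,u)\neq0$
on $U$. Where $\det G\neq0$, consider the system of ordinary differential
equations
\begin{equation}\label{ode}
\dot y=\ell(u),\qquad\sum_jG_{aj}(y,u)\,\dot u^j=-\<\ell(u),\eta_a(u)\>.
\end{equation}

The series in Lemma \ref{formal} satisfy $\<\Psi,\eta_a(u)\>=0$.
Differentiating in $\tau$ shows that they solve \eqref{ode} formally. So for
each $x\in U$ they are the Taylor series of the solution of \eqref{ode} with
initial value $(f(x),u(x))$. Consequently,
$$
\varphi(y,u)=\sum_{\zeta\in\Os}\<y,\zeta(u)\>^2
$$
vanishes to infinite order at $\tau=0$ along that solution. After
multiplication by $\det G$, the vector field of \eqref{ode} has components in
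$\mathcal{P}$, and its integral curves are only reparametrized. Let $\Omega'$
be given by Lemma \ref{noether}. For $x$ in a small open subset $U_1$ of
$u^{-1}(\Omega')$ and $|\tau|<\varepsilon$, the solutions exist, depend
smoothly on $x$, stay in $\Les\times\Omega'$ and satisfy $\varphi=0$. This
proves the claim.

Now let $d$ act on both $x$ and $\tau$. From \eqref{flow} we obtain
$\<d\Psi,\ell_i\>=0$ and $\partial_\tau\<\Psi,\ell\>=0$. Therefore
$$
\<\Psi,\ell\>=-1,\qquad\<d\Psi,\ell\>=0,\qquad\<d\Psi,d\ell\>=0.
$$
The first identity gives $\<\Psi,\Psi\>=-(1+2\tau)$. The second shows that
$\partial_\tau$ is in the kernel of $\<d\Psi,d\Psi\>$, and the third that this
form does not depend on $\tau$. Hence $\<d\Psi,d\Psi\>=\<\,,\,\>_M$. Set
$e^{2t}=1+2\tau$ and $F=e^{-t}\Psi$. Then $F$ takes values in $\Hy^{2n+p}$,
agrees with $f$ at $t=0$, and satisfies
$$
\<\,,\,\>_M=\<d\Psi,d\Psi\>=e^{2t}\big(\<dF,dF\>-dt^2\big).
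$$
Thus $F$ is the required isometric immersion.

Conversely, if $F$ exists then $f+\partial_tF|_{t=0}$ is a light-like normal
field with vanishing shape operator. In Example \ref{prod} there is no such
field, since $\a$ spans $N$. Hence (i) and (ii) exclude each other.\qed

The last argument also proves the sharpness asserted in the introduction. For
$(\Sf^2)^n\subset\Sf^{3n-1}\subset\Hy^{3n}$, the nonzero normal vectors with
vanishing shape operator are time-like.

\medskip

From now on $\beta$ and $V$ denote their values at $\tau=0$. The form $\a'$
has the same inner products as $\a$, so it satisfies \eqref{gauss} and the
Gauss equation of a Euclidean submanifold. Differentiating
$\<f_*Y,d\ell(Z)\>=0$ shows that
$$
C(X,Y,Z)=\<\a'(X,Y),d\ell(Z)\>=-\<f_*Y,\hess\ell(X,Z)\>
$$
is totally symmetric. Differentiating $\<f_*V,\ell_i\>=0$, and using that
$\<f_*V,\ell_{ij}\>=\<\ell,\ell_{ij}\>=-\<\ell_i,\ell_j\>$ by \eqref{unit},
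we obtain
\begin{equation}\label{cubic}
C(V,Y,Z)=\<d\ell(Y),d\ell(Z)\>.
\end{equation}

\begin{lemma}\label{curv}
At each point of $M_0$, the holomorphic sectional curvature is nonpositive on
a complex subspace of complex dimension at least $n-p+1+\min\{k,2\}$.
\end{lemma}

\proof For $S\in D_\R$ we have $\a'(S,S)=-\a'(JS,JS)$, and so $K(S,JS)\leq0$.
This estimate, which appears in \cite{CD}, holds at every point of $M$.

Let $k\geq1$. By \eqref{dl}, $V\notin D_\R$. Each complex line in
$D_\R\oplus\spa\{V,JV\}$ that is not in $D_\R$ contains a vector $S=V+Y$ with
$Y\in D_\R$. Since $d\ell=-2\iota_{JS}\beta$, we have
$$
d\ell(JS)=0,\qquad d\ell(S)=\a'(S,S)+\a'(JS,JS).
$$
Then $C(JS,JS,S)=C(S,JS,JS)=0$ gives
$\<\a'(S,S),\a'(JS,JS)\>=-|\a'(JS,JS)|^2$, and hence $K(S,JS)\leq0$. This
proves the lemma unless $k\geq2$ and $\dim D=n-p+1$.

In the remaining case, consider the flat form $H'(Y,Z)=\a'(Y,\bar Z)$ on
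$\T/D$. Set $w=\sum_jH'(Z_j,Z_j)$ for a unitary basis $\{Z_j\}$ of $\T$. Then
$\<H'(Z,Z),w\>=\sum_j|H'(Z,Z_j)|^2$ is positive for $Z\notin D$. Thus Lemma
\ref{diag} applies, by the last part of Lemma \ref{point}. From \eqref{hdiag},
\eqref{sdiag} and \eqref{dl} we obtain
$$
\a'=\sum_{a=1}^{p-1}b_a\xi_a,\qquad d\ell=\sum_{a=1}^{p-1}\mu_a\xi_a.
$$
Here the symmetric form $b_a$ and the one-form $\mu_a$ both factor through
$T_xM/P_a$, where $P_a=\{X:\lambda_a(X-iJX)=0\}$. The $\lambda_a$ are
independent and $C=\sum_a|\xi_a|^2b_a\otimes\mu_a$ is symmetric. Hence each
$b_a\otimes\mu_a$ is symmetric, and so $b_a$ has rank at most one if
$\mu_a\neq0$. There are at least $k$ such indices. The intersection of the
remaining $P_a$ has complex dimension at least $n-p+1+k$, and by the Gauss
equation the sectional curvature vanishes on it.\qed

\noindent\emph{Proof of Theorem \ref{comp}:}
We first show that $f$ is locally a composition where $k\leq1$. If $k=0$, the
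image lies locally in the horosphere $\<y,\ell\>=-1$. If $k=1$, choose the
parameter $u$ so that $e=\ell'$ has unit length. Let $Q(u)$ be the Lorentz
transformations determined by $Q(u_0)=I$ and
$$
Q'y=\<Qy,e\>e'-\<Qy,e'\>e.
$$
Then $Qe(u_0)=e$ and $Q\ell(u_0)=\ell$. Set $g=Q(u)^{-1}f$. By \eqref{osc} we
have $dg=Q^{-1}df$. Thus $g$ is an isometric immersion into the horosphere
$\<y,\ell(u_0)\>=-1$ of the totally geodesic hypersurface
$\Hy^{2n+p-1}=\Hy^{2n+p}\cap e(u_0)^\perp$.

The equation $\<Q(s)y,e'(s)\>=0$ holds for $y=g(x)$ and $s=u(x)$. Its
$s$-derivative there is $\<f,\ell'''\>$, which is nonzero by \eqref{unit} with
$\zeta=\ell''$. So the equation locally defines a function $s(y)$ on
$\Hy^{2n+p-1}$ with $s\circ g=u$. The map $\Phi(y)=Q(s(y))y$ satisfies
$d\Phi=Q$. Hence it is an isometric immersion into $\Hy^{2n+p}$, and
$f=\Phi\circ g$.

To prove (i), it remains to consider $p=3$ and $k=2$. Then $d\ell$ is onto
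$N'$. The symmetry of $C$ and \eqref{cubic} give
$$
\a'(X,\cdot)=0\;\mbox{ for }X\in\ker d\ell,\qquad\a'(V,\cdot)=d\ell.
$$
In particular $V\notin\ker d\ell$. By the Gauss equation and the symmetry of
$C$, the nullity of the curvature tensor contains the hyperplane
$\ker d\ell\oplus\R V$. Therefore this part of $M$ is flat, and the cusp over
it is locally $\Hy^{2n+1}$. Theorem \ref{main} now shows that $f$ is a
composition with $q=0$, locally on an open dense subset.

Under (ii), Lemma \ref{curv} forces $k\leq1$ on $M_0$, and we are done. If
(ii) holds with $p-1$, the same lemma gives $k=0$ on $M_0$. Moreover,
$\dim D=n-p+1$ at every point of $M$, since the holomorphic sectional
curvature is nonpositive on $D_\R$. By Lemma \ref{point}, $\spa\a$ has
constant dimension $p$. Hence $\ell$ is smooth on all of $M$, and therefore
constant.\qed

\noindent\emph{Proof of the assertions in Example \ref{counter}:}
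We have $\<f,f\>=-\sigma^2+1+|y|^2=-1$ and
$$
\<df,df\>=-d\sigma^2+(|dx|^2+d\sigma^2)+|dy|^2=|dx|^2+|dy|^2.
$$
Let $z$ be the component of $y$ in $\C^{n-p+3}$. It suffices to argue on open
sets where $z\neq0$. Set
$$
\ell=\sigma^{-1}(1,-x\sin\sigma,x\cos\sigma,0),\qquad
\eta=(0,x\cos\sigma,x\sin\sigma,0).
$$
Let $Z=z/|z|,Y_1,Y_2$ be orthonormal vectors tangent to the last factor, and
let $X_1,X_2$ be orthonormal vectors tangent to the first sphere. Direct
differentiation gives
$$
\a(Y_a,Y_b)=\delta_{ab}\ell,\qquad\a(Y_a,Z)=0,\qquad
\a(X_a,X_b)=-\delta_{ab}\eta,
$$
and $d\ell(Z)=-|z|\sigma^{-2}(\ell+\eta)$.

Suppose that $f=h\circ g$ on an open set, where $h$ is an isometric immersion
of a flat manifold into $\Hy^{2n+p}\subset\Les$. On vectors tangent to $M$ we
have $\a^h=\Pi\a$, where $\Pi$ is the orthogonal projection onto the normal
space of $h$ in $\Les$. The Gauss equation of $h$ for $Y_1,Y_2$ gives
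$\<\Pi\ell,\Pi\ell\>=0$. Then $\ell-\Pi\ell$ is tangent to $h$ and has length
zero, so $\Pi\ell=\ell$. For any $W$ tangent to $h$, the Gauss equation yields
$$
-\<d\ell(Z),W\>=\<\a^h(Z,W),\a^h(Y_1,Y_1)\>=\<\a^h(Z,Y_1),\a^h(Y_1,W)\>=0.
$$
Hence $\eta$ is normal to $h$. The Gauss equation for $X_1,X_2$ now gives
$\<\eta,\eta\>=0$, whereas $\<\eta,\eta\>=1$.\qed

\noindent\emph{Proof of Corollary \ref{unb}:}
We follow the argument in \cite{DV}. In both cases of Lemma \ref{point} there
is a unit $Y\in\T$ such that $\nu=\a(Y,\bar Y)$ satisfies $\<\nu,\nu\>\leq0$.
Since $\<\nu,f\>=-1$, we have $\nu=f+v$ with $v\perp f$ and $|v|\leq1$. Fix
$o\in\Hy^{2n+p}$ and set $\varphi=-\<f,o\>=\cosh r$, where $r$ is the distance
from $f$ to $o$. Then at every point
$$
\hess\varphi(Y,\bar Y)=-\<\nu,o\>\geq\cosh r-\sinh r=e^{-r}.
$$
If $r$ were bounded, this would contradict the weak maximum principle.\qed

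\end{document}
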